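# A singularity in the free energy of the repulsive Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether Bose–Einstein condensation of a repulsive gas is visible in its limiting free energy. Besides the Laplacian, we admit kinetic energies obtained by adding rare jumps to the Brownian paths. Their symbols can be arbitrarily close to $|k|^2$ in $C^\infty$. Our main result is that for $d\ge3$, any positive temperature, weak coupling and a generic small perturbation of this kind, neither the pressure nor the free energy is real-analytic.

The proof rests on a principle that holds in every dimension and at every coupling: generically, the one-particle density matrix decays faster than any power wherever the free energy can be reached analytically from the dilute gas. For the Laplacian itself we prove that the Yang–Lee zeros, for periodic or antiperiodic boundary conditions, approach the positive axis. Nonanalyticity in that case remains open.

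## 1. Introduction and main results

This paper concerns the phase transition of the interacting Bose gas in the thermodynamic sense, as a singularity of the limiting free energy. Background and earlier work are described in Section 1.4.

### 1.1. The model

We use the pair potentials of Adams, Collevecchio and König [1] and require in addition that they be bounded.

**Assumption (v).** The function $v:\mathbb R^d\to[0,\infty)$ is radial, measurable and bounded, $v(x)=O(|x|^{-h})$ for some $h>d$, and $\liminf_{x\to0}v(x)>0$.

Let $\mathcal T$ be the set of continuous radial functions $t:\mathbb R^d\to[0,\infty)$ for which all the norms $\|t\|_{(m)}=\sup_x(1+|x|)^m|t(x)|$, $m\in\mathbb N$, are finite. These norms make $\mathcal T$ a complete metric space. A property holds for *generic* $t$ if it holds on a countable intersection of dense open sets. By Baire's theorem such a set is dense. To $t\in\mathcal T$ we associate the kinetic energy
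$$\varepsilon_t(k)=|k|^2+\int t(y)(1-\cos k\cdot y)\,dy .$$

Let $\Lambda=(\mathbb R/L\mathbb Z)^d$, let $v_L$ be the periodization of $v$, and let $\lambda>0$. On the symmetric functions in $L^2(\Lambda^N)$ put
$$H_N=\sum_{j=1}^N\varepsilon_t(-i\nabla_j)+\lambda\sum_{i<j}v_L(x_i-x_j).$$
The case $t=0$ is the model of [1]. With $z=e^{\beta\mu}$, define
$$Z_L(z)=\sum_{N\ge0}z^N\operatorname{Tr}e^{-\beta H_N},\qquad p_L(\beta,\mu;t)=\frac{\log Z_L(z)}{\beta L^d}.$$

The interaction is superstable, so $Z_L$ is entire and $p_L$ is locally bounded, uniformly in $L$. Convexity and the inequality $p_L(\beta,\mu;t')\le p_L(\beta,\mu+2\|t-t'\|_1;t)$ make the $p_L$ locally equicontinuous. We fix a sequence $L\to\infty$ along which they converge for all $(\beta,\mu,t)$. Our results hold for every such sequence. The *pressure* and the *free energy* are
$$p=\lim p_L,\qquad f(\beta,\rho;t)=\sup_\mu\,[\mu\rho-p(\beta,\mu;t)].$$
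Both are continuous in $t$.

Let $\langle\cdot\rangle$ be the Gibbs state of $\mathcal H=\bigoplus_N(H_N-\mu N)$, and let $\gamma_L(x-y)=\langle a_x^*a_y\rangle\ge0$ be its one-particle density matrix. We say that there is *rapid decay* at $(\beta,\mu)$ if, for every $n$,
$$\limsup_{L}\int_{R\le|x|\le2R}\gamma_L(x)\,dx=O(R^{-n})\qquad\text{as }R\to\infty .$$
We write $d\Gamma(\cdot)$ and $\Gamma(\cdot)$ for second quantization.

### 1.2. Representation of the partition function

The operator $-\varepsilon_t(-i\nabla)$ generates a Brownian motion with generator $\Delta$, together with independent jumps of intensity $t(y)\,dy$. Let $g_T$ be the transition density of this process, and let $\mathsf B^T_{x,y}$ be its bridge measure, of mass $g_T(y-x)$. For paths on $[-\beta/2,\beta/2]$ put $V(B,B')=\lambda\int v_L(B_r-B'_r)\,dr$. The Feynman–Kac formula [8] gives
$$Z_L(z)=\sum_N\frac{z^N}{N!}\sum_{\sigma\in\mathfrak S_N}\sum_{n\in(\mathbb Z^d)^N}\int_{\Lambda^N}dx\int\bigotimes_i\mathsf B^\beta_{x_i,x_{\sigma(i)}+Ln_i}(dB^i)\,e^{-\sum_{i<j}V(B^i,B^j)}.\tag{1.1}$$
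Normalizing (1.1) defines a probability measure $\mathbb P$. We call the $B^i$ *legs*. The unlabeled configuration $X_r$ of their positions in $\Lambda$ at time $r$ has the position distribution of the Gibbs state. Put $W=X_{\beta/2}=X_{-\beta/2}$. We use three consequences of (1.1).

*Loops.* Concatenating the legs along cycles, as in [1, Lemma 2.1], turns $Z_L$ into the partition function of a repulsive gas of loops. Its reference measure $\nu$ equals $\frac{z^k}{k}\sum_n dx\,\mathsf B^{k\beta}_{x,x+Ln}$ on loops of length $k$. Since $V\ge0$, the expected number of loops in any set is at most its $\nu$-mass. For the same reason,
$$\gamma_L(x)\le\sum_{k\ge1}z^k\sum_{n\in\mathbb Z^d}g_{k\beta}(x+Ln).\tag{1.2}$$

*Time reflection.* Identify Fock space with $L^2(dX)$, where $dX=\bigoplus_N dx^N/N!$. If $K$ is the kernel of $e^{-\beta\mathcal H/2}$, then $(X_0,W)$ has the density $\Theta=K^2/Z_L$. Therefore
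$$\gamma_L(x-y)=\int\sqrt{\Theta(Y+\delta_x,W)\,\Theta(Y+\delta_y,W)}\;dY\,dW.\tag{1.3}$$

*Antiperiodic boundary condition.* Let $Z_L^{\rm a}$ be the partition function with antiperiodic boundary condition in the first coordinate. It is obtained by inserting $(-1)^{\sum_in_i\cdot e_1}$ in (1.1). Given $(X_0,W)$, the two halves of the time interval are independent, and they are equal in law after time reversal. Hence
$$\frac{Z^{\rm a}_L}{Z_L}=\mathbb E\,\big|\mathbb E[e^{i\pi D/L}\mid X_0,W]\big|^2,\qquad D=\sum_i(B^i_{\beta/2}-B^i_0)\cdot e_1.\tag{1.4}$$

### 1.3. The phase transition

Assumption (v) is in force throughout.

**Theorem 1.1 (Singularity of the free energy).** *Let $d\ge3$ and $\beta,\epsilon>0$. There is $\delta>0$ such that the following holds for every $\lambda\in(0,\delta]$ and for generic $t$ with $\|t\|_1<\delta$.*

1. *The pressure $\mu\mapsto p(\beta,\mu;t)$ is real-analytic on $(-\infty,-\epsilon)$ and fails to be analytic at some point of $[-\epsilon,\epsilon]$.*
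2. *The free energy $\rho\mapsto f(\beta,\rho;t)$ fails to be analytic at some point of $(0,\partial^+_\mu p(\beta,\epsilon;t)]$.*

The gas is condensed at $\mu=\epsilon$, by Proposition 1.4 below. The link between condensation and singularity is the following theorem, which needs no smallness.

**Theorem 1.2 (Analyticity implies decay).** *Let $d\ge1$ and $\lambda,\beta>0$. For generic $t\in\mathcal T$ and every $\mu_1\in\mathbb R$, each of the following conditions implies rapid decay at $(\beta,\mu_1)$.*

(i) *$p(\beta,\cdot\,;t)$ is real-analytic on $(-\infty,\mu_1]$.*

(ii) *$f(\beta,\cdot\,;t)$ is real-analytic on $(0,\partial_\mu^+p(\beta,\mu_1;t)]$.*

(iii) *$p(\cdot,\cdot\,;t)$ is real-analytic on a connected open set that contains $(\beta,\mu_1)$ and a half-line $\{\beta'\}\times(-\infty,\mu']$.*

By (iii), generically no path in the phase diagram leads from the dilute gas to a condensed state without meeting a singularity. The same holds for states in which $\gamma_L$ decays like a power, as is expected in two dimensions.

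For the model of [1] itself we obtain a transition in the sense of Yang and Lee [20].

**Theorem 1.3 (Yang–Lee zeros).** *Let $d\ge3$, $t=0$ and $\beta,\epsilon>0$. If $\lambda$ is small enough, the distance between the interval $[e^{-\beta\epsilon},e^{\beta\epsilon}]$ and the set of complex zeros of $Z_LZ_L^{\rm a}$ tends to zero as $L\to\infty$.*

Theorems 1.1 and 1.3 use the following input, which is proved in Section 3.

**Proposition 1.4 (Long-range order).** *Let $d\ge3$ and $\beta,\mu>0$. There are $\delta,c,R_0>0$ such that, for $0<\lambda\le\delta$, $\|t\|_1\le\delta$ and all large $L$,*
$$\int_\Lambda\gamma_L\ge cL^d,\qquad\int_{R\le|x|\le2R}\gamma_L\ge c\quad(R_0\le R\le L/4),\qquad Z_L^{\rm a}\le\tfrac12Z_L .$$

### 1.4. Relevance and discussion

Adams, Collevecchio and König [1] expressed the free energy by a variational formula at high temperature or low density. They proposed to look for the phase transition in this formula and to connect it with condensation. König [10] has since given a description with loops and interlacements, and he points out that condensation and nonanalyticity of the free energy are different notions.

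Condensation in the thermodynamic limit was recently proved by OpenAI for dilute hard spheres, in the ground state [14] and at positive temperature [15]. These theorems do not address the regularity of the free energy. Singularities are known for the ideal gas and for mean-field models such as [18]. First-order transitions are known for certain classical continuum systems [12, 16]. Condensation, however, is expected to be a continuous transition, with bounded specific heat in $d=3$, so it offers no discontinuity to exploit. We know of no earlier proof of a singularity at this transition for a rapidly decaying repulsive interaction.

Long-range order does not by itself force a singularity along a given family of models. The space-time measures of a probabilistic cellular automaton are Gibbs measures of pressure zero, whether or not they are ordered [11]. Theorem 1.2 shows that, for the Bose gas, order without a singularity is exceptional in the sense of category.

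The idea is as follows. Baire's theorem turns analyticity in $\mu$ into analyticity that is uniform over nearby $t$. The derivative of $p$ in $t$ is $\gamma_L$, up to the density. Decay of this derivative can then be continued from small activity. Transporting decay by analyticity goes back to Penrose and Lebowitz [13], and the use of category in spaces of interactions is classical [9]. Lemma 2.2 is an elementary relative of Bernstein's theorem on separately analytic functions.

We do not claim condensation as such as new. Section 3 follows the strategy of [14, 15]: formula (1.3), moment bounds by exterior powers, and shifts of midpoints along random routes that avoid bad cells. That strategy builds on [2, 3, 7, 17]. We give a full proof because we need an open set of kinetic energies and the bound on $Z_L^{\rm a}$.

Our results have limits. We do not prove nonanalyticity for $t=0$, and the proof of Theorem 1.2 needs perturbations of unbounded range. We determine neither the number nor the type of the singular points. Theorem 1.3 does not say which of the two boundary conditions produces the zeros.

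### 1.5. The noninteracting case

For $\lambda=0$ and $t=0$ one has $\beta p=(4\pi\beta)^{-d/2}\sum_kz^kk^{-1-d/2}$, which is singular at $\mu=0$. Theorem 1.1 says that, generically, a singularity survives the repulsion and stays close to this point. This could not be deduced from the limit $\lambda\to0$, since a limit of analytic functions may be singular.

## 2. Analytic continuation arguments: Proofs of Theorems 1.1–1.3

### 2.1. Low activity

For $t,\psi\in\mathcal T$ and $s\ge0$ put
$$F_L(\mu,s)=p_L(\beta,\mu+s\|\psi\|_1;t+s\psi),\qquad F=\lim F_L .$$
This is the pressure of $\mathcal H-s\,d\Gamma(\psi*)$. Hence $F_L$ is jointly convex, and
$$\partial_sF_L(\mu,0)=\int_{\mathbb R^d}\psi\,\gamma_L.\tag{2.1}$$

**Lemma 2.1 (Low activity).** *Let $\mu_0<0$. Assume that $\lambda$ is small enough given $\mu_0$, or that $|\mu_0|$ is large enough given $\lambda$.*

(a) *If $\|\psi\|_1\le1$, then $F$ extends holomorphically to $\{\operatorname{Re}\mu<\mu_0,\ |s|<|\mu_0|/4\}$, with a bound independent of $t$ and $\psi$.*

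(b) *If also $\psi\le1$ is supported in $\{R/2\le|x|\le3R\}$, then $0\le\partial_sF(\mu,0)\le C_nR^{-n}$ for all $n$ and all $\mu<\mu_0$. The $C_n$ do not depend on $\psi$ or $R$.*

*These statements are locally uniform in $\beta$.*

*Proof.* We use the following criterion [19, Theorem 1]. Consider a gas with complex reference measure $\nu$ and pair interaction $V\ge0$. Suppose that $a\ge0$ satisfies $\int e^a\,d|\nu|<\infty$ and, for all $\omega$,
$$\int(1-e^{-V(\omega,\omega')})\,e^{a(\omega')}\,|\nu|(d\omega')\le a(\omega).$$
Then the cluster series for $\log Z$ converges absolutely and is bounded by $\int e^a\,d|\nu|$.

We apply this to the loop gas, with the self-interaction absorbed into $\nu$. For complex $(\mu,s)$, a jump of size $y$ carries the weight $t(y)+s\psi(y)$. The periodized densities $g_T$ are uniformly bounded for $T\ge\beta$. So $|\nu|$ is dominated by a translation-invariant measure that gives the loops of length $k$ mass at most $CL^dk^{-1}e^{k\beta(\operatorname{Re}\mu+|s|)}$.

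Take $a(\omega)=\beta|\mu_0|k(\omega)/4$, where $k(\omega)$ is the length. Integrating $V(\omega,\omega')$ over the base point of $\omega'$ gives $\lambda\beta\|v\|_1k(\omega)k(\omega')$. The criterion therefore holds if
$$C\lambda\|v\|_1\sum_{k\ge1}e^{-\beta|\mu_0|k/2}\le|\mu_0|/4 ,$$
which is true under either assumption. Vitali's theorem gives (a) and the convergence of derivatives.

By (2.1) and (1.2), $\partial_sF(\mu,0)\le\sum_kz^k\int_{|x|\ge R/2}g_{k\beta}$. All moments of $g_{k\beta}$ grow at most polynomially in $k$, and $z\le e^{\beta\mu_0}<1$. This proves (b). ∎

### 2.2. Transport of a derivative

Let $I\subset\mathbb R^j$, with $j=1$ or $2$, be compact and connected. Let $I_0\subset I$ have nonempty interior, and let $\Omega$ be a complex neighborhood of $I$. By the two-constants theorem there is $\omega\in(0,1)$ such that every bounded holomorphic $\varphi$ on $\Omega$ satisfies
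$$\sup_I|\varphi|\le\Big(\sup_{I_0}|\varphi|\Big)^{\omega}\Big(\sup_\Omega|\varphi|\Big)^{1-\omega}.\tag{2.2}$$
For $j=2$, apply the one-variable theorem successively along segments parallel to the axes.

**Lemma 2.2 (Transport).** *Let $A,s_0>0$ and $\eta\in(0,1)$. Suppose that $G:\Omega\times[0,1]\to\mathbb C$ has the following properties.*

(a) *Each $G(\cdot,s)$ is holomorphic and bounded by $A$.*

(b) *For $\xi\in I_0$, the function $G(\xi,\cdot)$ agrees near $0$ with a holomorphic function on $\{|s|<s_0\}$, on all of $[0,s_0)\cap[0,1]$. This function is bounded by $A$, and $|\partial_sG(\xi,0)|\le\eta$.*

(c) *For $\xi\in I$, the right derivative $\partial_s^+G(\xi,0)$ exists.*

*Then $|\partial_s^+G(\xi,0)|\le C\eta^{\omega/2}$ on $I$, with $C$ independent of $G$ and $\eta$.*

*Proof.* Fix an integer $K\ge2/\omega$. Choose $c_0,\dots,c_K$ such that $\sum_ic_iP(i)=P'(0)$ for all polynomials $P$ of degree at most $K$. For $0<h\le h_0=\min(s_0,1)/(2K)$ put
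$$D_h(\xi)=h^{-1}\sum_ic_i\,G(\xi,ih).$$
By (a), $|D_h|\le C/h$ on $\Omega$. By (b), $|D_h-\partial_sG(\cdot,0)|\le Ch^K$ on $I_0$. So (2.2) yields, on $I$,
$$|D_h|\le C(\eta+h^K)^\omega h^{-1},\qquad|D_h-D_{h/2}|\le Ch^{K\omega-1}.$$
By (c), $D_h\to\partial_s^+G(\cdot,0)$ on $I$ as $h\to0$. Take $h=h_0\eta^{1/K}$ and sum the second bound over $h,h/2,h/4,\dots$. The result is $|\partial_s^+G|\le C\eta^{\omega-1/K}\le C\eta^{\omega/2}$. ∎

### 2.3. Proof of Theorem 1.2

In the cases (i), (ii) and (iii), let $\xi$ denote $\mu$, $\rho$ and $(\beta,\mu)$, respectively. Let $\Psi(\xi;t)$ denote $p$, $-f$ and $p$, respectively.

**The generic set.** Let $\mathbb D$ be a disc, or a bidisc in case (iii), with rational real center and rational radius. Assume that its real part lies in the domain of $\Psi$. For $n\in\mathbb N$, let $E_{\mathbb D,n}$ be the set of $t$ for which $\Psi(\cdot\,;t)$ extends from this real part to a holomorphic function on $\mathbb D$ bounded by $n$.

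By Montel's theorem and continuity in $t$, each $E_{\mathbb D,n}$ is closed. Its boundary in $\mathcal T$ is therefore closed and nowhere dense. We prove the theorem for every $t$ that lies on none of these countably many boundaries.

Fix such a $t$, and assume one of (i)–(iii). Choose a small interval, or square, $I_0$ in the region of Lemma 2.1. In case (ii), take a small interval around $\partial_\mu p(\mu_*)$, where $\mu_*<\min(\mu_0,\mu_1)$ and $\partial_\mu^2p(\mu_*)>0$. Such a point exists because $p$ is analytic and not affine at low activity.

Let $I\supset I_0$ be a compact connected set on which $\Psi(\cdot\,;t)$ is analytic and which contains the target point. In case (ii), let it contain the whole subdifferential of $p$ at $\mu_1$.

Cover $I$ by finitely many $\mathbb D$ with $t\in E_{\mathbb D,n}$. By its choice, $t$ is an interior point of each of these sets. Hence there are $m>d$, $\delta>0$ and a complex neighborhood of $I$ on which all the functions $\Psi(\cdot\,;t')$, with $t'\in\mathcal T$ and $\|t'-t\|_{(m)}\le4^m\delta$, are holomorphic and uniformly bounded.

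**The perturbation.** Let $\chi:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[1,2]$ and supported in $[1/2,3]$. For $R\ge1$ put
$$\psi(x)=\delta R^{-m}\chi(|x|/R).$$
Then $\|\psi\|_{(m)}\le4^m\delta$ and $\|\psi\|_1\le C\delta$. In cases (i) and (iii) put $G=F$. In case (ii) put
$$G(\rho,s)=s\|\psi\|_1\rho-f(\beta,\rho;t+s\psi)=\inf_\mu\,[F(\mu,s)-\mu\rho].$$

We check the hypotheses of Lemma 2.2, with constants independent of $R$.

- Condition (a) holds after decreasing $\delta$ and the complex neighborhood.
- In cases (i) and (iii), condition (b) is Lemma 2.1, with $\eta=C_nR^{-n}$.
- In case (ii), solve $\partial_\mu F(\mu,s)=\rho$ by the holomorphic implicit function theorem. This is uniform in $R$, since $F$ is uniformly bounded and $F(\cdot,0)$ does not depend on $R$. At the solution $\partial_sG=\partial_sF$, so (b) follows again.
- Condition (c) holds because $G$ is convex and Lipschitz in $s$.

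Consequently $\partial_s^+G(\xi,0)=O(R^{-n\omega/2})$ uniformly on $I$, for every $n$.

**Conclusion.** At $(\beta,\mu_1)$ let $S=\limsup_L\int\psi\gamma_L$. Pass to a subsequence along which $S$ is attained and the densities $\partial_\mu F_L(\mu_1,0)$ converge to some $\rho$. Convexity and (2.1) give
$$F(\mu,s)\ge F(\mu_1,0)+(\mu-\mu_1)\rho+sS\qquad(\mu\in\mathbb R,\ s\ge0).$$
Thus $S\le\partial_s^+G(\xi,0)$, where $\xi$ is $\mu_1$, $\rho$ or $(\beta,\mu_1)$. Since $\gamma_L\ge0$,
$$\limsup_L\int_{R\le|x|\le2R}\gamma_L\le\delta^{-1}R^mS=O(R^{m-n\omega/2}).$$
The numbers $m$ and $\omega$ do not depend on $n$. This is rapid decay. ∎

### 2.4. Proofs of Theorems 1.1 and 1.3

*Proof of Theorem 1.1.* For small $\lambda$, Lemma 2.1 gives analyticity on $(-\infty,-\epsilon)$. Proposition 1.4 excludes rapid decay at $\mu=\epsilon$ for every $t$ with $\|t\|_1<\delta$. For generic $t$ in this open set, conditions (i) and (ii) of Theorem 1.2 therefore fail at $\mu_1=\epsilon$. ∎

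*Proof of Theorem 1.3.* Put $I=[e^{-\beta\epsilon},e^{\beta\epsilon}]$ and $I_0=[e^{-\beta\epsilon},e^{-\beta\epsilon/2}]$. Suppose that, along a subsequence, neither $Z_L$ nor $Z^{\rm a}_L$ vanishes within distance $2\eta$ of $I$.

Both functions are at least $1$ on $I$. By (1.1), both have modulus at most $Z_L(|z|)\le e^{CL^d}$. The Borel–Carathéodory inequality shows that $\varphi=\log Z_L-\log Z_L^{\rm a}$ is bounded by $CL^d$ within distance $\eta$ of $I$.

The sign in $Z_L^{\rm a}$ is positive unless some loop winds around the torus. For $z\in I_0$ this gives
$$0\le1-\frac{Z_L^{\rm a}}{Z_L}\le2L^d\sum_{k\ge1}z^k\sum_{n\ne0}g_{k\beta}(Ln)\le Ce^{-cL}.$$
By (2.2), $\varphi(e^{\beta\epsilon})\to0$. But $\varphi(e^{\beta\epsilon})\ge\log2$ by Proposition 1.4, a contradiction. ∎

## 3. Path arguments: Proof of Proposition 1.4

Fix $d\ge3$ and $\beta,\mu>0$. Let $\lambda\le1$, let $\theta=\|t\|_1\le\min(1,\mu/32)$, and let $L$ be large. The constants $c,C$ depend only on $d,\beta,\mu$ and $v$.

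In Section 3.1 we show that most cells contain many well-behaved legs. In Section 3.2 we extract legs with conditionally independent midpoints. In Sections 3.3 and 3.4 we shift these midpoints along random routes.

### 3.1. Particle numbers

Write $n(Q)$ for the number of particles in $Q$, and $\langle\cdot\rangle_U$ for the Gibbs state of $\mathcal H_U=\mathcal H+d\Gamma(U)$.

**Lemma 3.1 (Mean densities).** *There is $\ell_0$ such that, whenever $|U|\le\mu/2$, we have $\langle n(Q)\rangle_U\le C/\lambda$ for all unit cubes $Q$, and $\langle n(Q)\rangle_U\ge c/\lambda$ for all cubes $Q$ of side at least $\ell_0$.*

*Proof.* We drop the index $U$ from the state. Let $\varrho(x)=\langle a_x^*a_x\rangle$, so that $|\langle a_x^*a_y\rangle|\le\frac12(\varrho(x)+\varrho(y))$.

*Upper bound.* Choose $r_*,v_*>0$ with $v\ge v_*$ on $\{|x|\le r_*\}$. Let $\bar n$ be the supremum of $\langle n(B)\rangle$ over the balls $B$ of diameter $r_*$. Fix such a ball and a smooth cutoff $\chi$ with $1_B\le\chi\le1_{2B}$.

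Let $e_k$ be the normalized plane waves. Put $A_k=a(\chi e_k)$, $n_k=\langle A_k^*A_k\rangle$ and $b=\|\chi\|_2^2L^{-d}$. The energy–entropy inequality [4]
$$\beta\langle A^*[\mathcal H_U,A]\rangle\ge\langle A^*A\rangle\log\frac{\langle A^*A\rangle}{\langle AA^*\rangle}$$
gives
$$-\beta\langle A_k^*[\mathcal H_U,A_k]\rangle\le n_k\log(1+b/n_k)\le\beta|k|^2n_k+be^{-\beta|k|^2}.$$
Sum over $k$. Since $\operatorname{Re}\chi^2(-\Delta)=\chi(-\Delta)\chi-|\nabla\chi|^2$, the terms $|k|^2n_k$ cancel. What remains is
$$\lambda\Big\langle\sum_{i\ne j}\chi(x_i)^2v_L(x_i-x_j)\Big\rangle\le\operatorname{Re}\big\langle d\Gamma\big(|\nabla\chi|^2+\chi^2(\mu-U-\theta+t*)\big)\big\rangle+C\le C\bar n+C .$$
The left side is at least $\lambda v_*(\langle n(B)\rangle^2-\langle n(B)\rangle)$. Taking the supremum over $B$ gives $\bar n\le C/\lambda$.

*Lower bound.* Let $Q$ have side $\ell_0$. Choose a smooth normalized $\phi\ge0$, supported in the middle half of $Q$, with $\|\nabla\phi\|_2^2\le C\ell_0^{-2}$. Double commutators $[A,[\mathcal H_U,A^*]]$ have nonnegative expectation in a Gibbs state. For $A=a(\phi)$, bounding the exchange term by the direct term, we get
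$$0\le C\ell_0^{-2}+2\theta-\frac\mu2+2\lambda\int\phi^2\,(v*\varrho).$$
By the upper bound, the part of $\varrho$ outside $Q$ contributes at most $C\ell_0^{d-h}$. For large $\ell_0$ it follows that $2\lambda\|v\|_\infty\langle n(Q)\rangle\ge\mu/4$. ∎

Divide $\Lambda$ into cubic *cells* $Q_u$ of side $\ell\in[2\ell_0,4\ell_0]$, indexed by $u\in\mathbb T=(\mathbb Z/M\mathbb Z)^d$. Put $n_u=n(Q_u)$.

**Lemma 3.2 (Exponential moments).** *There are $s_0,c_1>0$ such that, for all $s_u\in[0,s_0]$ and all $I\subset\mathbb T$,*
$$\big\langle e^{\sum_us_un_u}\big\rangle\le e^{C\sum_us_u/\lambda},\qquad\big\langle e^{-s_0\sum_{u\in I}n_u}\big\rangle\le e^{-c_1|I|/\lambda}.\tag{3.1}$$

*Proof.* Let $\phi$ be smooth with $|\phi|\le1/2$. Put $\Phi=d\Gamma(\phi)$ and
$$\phi^\sharp(x)=|\nabla\phi(x)|^2+\int t(y)\,(\phi(x+y)-\phi(x))^2\,dy,\qquad U=-\phi/\beta-\phi^\sharp .$$
For $\sigma\in[0,1]$ we have $\operatorname{Re}e^{\sigma\phi}\varepsilon_te^{-\sigma\phi}\ge\varepsilon_t-\phi^\sharp$, because $\cosh x-1\le x^2$ on $[-1,1]$. Hence, in each $N$-particle sector, $\Psi_r=e^{r\Phi/\beta}e^{-r\mathcal H}\Psi$ satisfies
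$$\tfrac12\,\partial_r\|\Psi_r\|^2\le-\langle\Psi_r,\mathcal H_U\Psi_r\rangle\qquad(0<r\le\beta).$$

The same computation applies on the $k$th exterior power of the sector. So the product of the $k$ largest singular values of $e^\Phi e^{-\beta\mathcal H}$ is at most the product of the $k$ largest eigenvalues of $e^{-\beta\mathcal H_U}$. Weyl's majorization inequality gives $\operatorname{Tr}e^\Phi e^{-\beta\mathcal H}\le\operatorname{Tr}e^{-\beta\mathcal H_U}$. By convexity of the logarithm of the partition function,
$$\log\langle e^\Phi\rangle\le\langle d\Gamma(\phi+\beta\phi^\sharp)\rangle_U.\tag{3.2}$$

For the first bound, take $\phi=\sum s_u\chi_u$ with smooth cutoffs $1_{Q_u}\le\chi_u\le1_{3Q_u}$. For the second, take $\phi=-s_0\sum_{u\in I}\chi_u$ with $1_{Q_u/2}\le\chi_u\le1_{Q_u}$. In both cases $|U|\le\mu/2$ if $s_0$ is small. Lemma 3.1 bounds the right side of (3.2) by $C\sum s_u/\lambda$ in the first case and by $(-cs_0+Cs_0^2)|I|/\lambda$ in the second. ∎

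Let $S\ge4\sqrt d\,\ell$. Call a leg *slow* if it has no jump, stays within distance $S$ of its starting point, and ends within distance $S/2$ of it. Let $\hat n_u$ be the number of legs that start in $Q_u$ and are not slow.

**Lemma 3.3 (Slow legs).** *If $S$ is large and $\theta$ is small, then $\mathbb E\exp(s_0\sum_{u\in I}\hat n_u)\le e^{c_1|I|/(4\lambda)}$ for all $I\subset\mathbb T$.*

*Proof.* Consider the $\mathsf B^\beta_{x,y}$-mass of the paths that are not slow. By Gaussian bounds it is at most $(e^{-|\cdot|}*\varpi)(y-x)$, where
$$\varpi=\eta_S\delta_0+C\sum_{j\ge1}\frac{\beta^jt^{*j}}{j!},\qquad\eta_S\to0\ \text{ as }S\to\infty .$$
The total mass $\eta$ of $\varpi$ can be made as small as we wish. Let $x_u$ be the center of $Q_u$, and let $\phi_u$ be the periodization of
$$\eta^{1/2}1_{Q_u}+\eta^{-1/2}(e^{-|\cdot|}*\varpi)(\cdot-x_u).$$

Write the exponential as $\prod_i(1+\Xi(B^i))$. Here $\Xi=e^{s_0}-1$ on the legs counted by $\sum_{u\in I}\hat n_u$, and $\Xi=0$ otherwise. Expand the product in (1.1), and drop all interactions of the legs that carry a factor $\Xi$. Each such leg then contributes a kernel that is pointwise at most
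$$k=C\sum_{u\in I}\phi_u\otimes\phi_u .$$
Diagonalize $k=\sum_j\kappa_j|f_j\rangle\langle f_j|$, and put $A_{\mathbf m}=\prod_j(\kappa_j^{1/2}a(f_j))^{m_j}/\sqrt{m_j!}$ for multi-indices $\mathbf m$. We obtain
$$\mathbb E\prod_i(1+\Xi(B^i))\le Z_L^{-1}\sum_{\mathbf m}\operatorname{Tr}\big(A_{\mathbf m}^*e^{-\beta\mathcal H}A_{\mathbf m}\big)=\det(1-k)^{-1}\big\langle\Gamma\big((1-k)^{-1}\big)\big\rangle .$$
The last step is the identity $\sum_m\kappa^m\binom{n+m}m=(1-\kappa)^{-n-1}$, applied in each mode.

We have $\operatorname{Tr}k\le C\eta|I|$. Since $|\phi\rangle\langle\phi|\le\|\phi\|_1\phi$, the operator $k$ is bounded above by multiplication by $\kappa=C\eta^{1/2}\sum_{u\in I}\phi_u$. This function satisfies $\sup\kappa\le C\eta$ and $\sum_u\sup_{Q_u}\kappa\le C\eta|I|$. For small $\eta$, therefore, $\Gamma((1-k)^{-1})\le e^{2d\Gamma(\kappa)}$. The first bound in (3.1) now gives the estimate $e^{C\eta|I|/\lambda}$. ∎

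From now on, $S$ and the bound on $\theta$ are fixed as in Lemma 3.3.

### 3.2. Free legs

**Lemma 3.4 (Free legs).** *Let $q>0$ and $m\in\mathbb N$. If $\lambda$ is small enough, then on an extension of the probability space there is a $\sigma$-field $\mathcal G$ with the following properties.*

(a) *There is a $\mathcal G$-measurable set of* bad *sites such that $\mathbb P(\text{all }u\in I\text{ are bad})\le q^{|I|}$ for every $I\subset\mathbb T$.*

(b) *If $u$ is good, each edge $\{u,u+e_j\}$ carries $m$* free *legs, selected in a $\mathcal G$-measurable way. Distinct edges carry distinct legs. All other legs, and the endpoints of all legs, are $\mathcal G$-measurable.*

(c) *Given $\mathcal G$, the positions of the free legs at time $0$ are independent. Each is uniform on two adjacent cubes of $\mathbb R^d$ that project onto the two cells of its edge.*

*Proof.* Put $\hat v(u)=\sup\{v_L(x):\operatorname{dist}(x,\ell u)\le3S\}$. Then $\sum_u\hat v(u)\le C$. We reveal the configuration in four stages, with a large integer $n$ chosen below.

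*Stage 1.* Reveal all endpoints, which legs are slow, and all legs that are not slow. A site is bad of type 1 if fewer than $dn$ slow legs start in its cell. At every other site $u$, select $n$ of these legs for each edge $\{u,u+e_j\}$, in the order of their labels. Call them *candidates*.

By the Markov and Cauchy–Schwarz inequalities, (3.1) and Lemma 3.3, all sites of $I$ are of type 1 with probability at most
$$\exp\big[\tfrac12|I|\big(s_0dn-\tfrac34c_1/\lambda\big)\big].$$

*Stage 2.* Reveal all legs that are not candidates. Their total interaction with a candidate from $u$ lies between $0$ and
$$b_u=\lambda\sum_{u'}\hat v(u-u')\int_{-\beta/2}^{\beta/2}n'_{u'}(r)\,dr,$$
where $n'_{u'}(r)$ counts the revealed legs in $Q_{u'}$ at time $r$. Jensen's inequality in $r$ and (3.1) give $\mathbb E\exp(c\sum_{u\in I}b_u/\lambda)\le e^{C|I|/\lambda}$.

Call $u$ bad of type 2 if $b_u>b$. For a large constant $b$, all sites of $I$ are of type 2 with probability at most $e^{-|I|/\lambda}$.

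*Stage 3.* We decouple the candidates by a bond variable in the manner of [5]. Two candidates from $u$ and $u'$ have an interaction $V\le\bar V=\lambda\beta\hat v(u-u')$. Given all legs, join each such pair independently with probability $1-e^{V-\bar V}\le\bar V$. A pair that is not joined then has the constant weight $e^{-\bar V}$.

Reveal the bonds and all bonded legs. The remaining candidates are conditionally independent. Each is a Brownian bridge, restricted to be slow and weighted by its interaction with the legs of Stages 1 and 2 that are not candidates.

Call $u$ bad of type 3 if one of its candidates is bonded. If all sites of $I$ are of this type, at least $|I|/2$ bonds touch them. Given the legs, the number of such bonds is a sum of independent Bernoulli variables, with mean at most $C\lambda n^2|I|$. The probability is therefore at most $(C\lambda n^2)^{|I|/2}$.

*Stage 4.* Let $u$ be of none of the types 1–3, and consider a candidate from $u$. Its endpoint and both cells of its edge, suitably lifted, lie within distance $S/2$ of its starting point. A bridge through any point of these cells is slow with probability bounded below. Also $b_u\le b$.

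So the law of its position at time $0$ dominates $p_0$ times the uniform law on the two cells, for a constant $p_0>0$. Split the law of the leg accordingly into a mixture, and mark the leg if the uniform component is chosen. The marks are independent, with probability $p_0$.

Call $u$ bad of type 4 if one of its $d$ edges has fewer than $m$ marked legs. These events are conditionally independent, and their probability tends to zero as $n\to\infty$.

At each good site, declare the first $m$ marked legs of each edge free. Let $\mathcal G$ reveal the marks and all legs that are not free. Then (b) and (c) hold. A set $I$ of bad sites contains at least $|I|/4$ sites of one type. Choosing first $n$ large and then $\lambda$ small gives (a). ∎

### 3.3. Routes

We use two published results.

- By [3], there is a process $\zeta$ on $\mathbb Z$ with $\zeta_0=0$ and steps $\pm1$ such that $\mathbb P(\zeta_{r+k}=x\mid\zeta_0,\dots,\zeta_r)\le Ck^{-3/4}$ for all $r,x$ and $k\ge1$.
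- Call two sites $*$-adjacent if their sup-distance is $1$. Let $\mathcal K\subset\mathbb Z^d$ be finite and $*$-connected. By Kesten's theorem [6, Theorem 4], the sites that are $*$-adjacent to $\mathcal K$ and joined to infinity by a nearest-neighbor path outside $\mathcal K$ form a nearest-neighbor connected set. We call it the exterior boundary of $\mathcal K$.

**Lemma 3.5 (Routes).** *Let $u\in\mathbb T$ and $b\in\mathbb Z^d$, with either $0<|b|_\infty\le M/2$ or $b=Me_1$. Let $q$ be small and $m$ large. There is an event $\mathcal E\in\mathcal G$ with $\mathbb P(\mathcal E^c)\le Cq$, and on $\mathcal E$ a $\mathcal G$-measurable law on nearest-neighbor paths $\mathcal P$ of good sites, with the following properties.*

*In the first case, $\mathcal P$ is self-avoiding and leads from $u$ to $u+b$. In the second, it is a simple cycle with odd winding number in the direction $e_1$. Two conditionally independent samples satisfy*
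$$\mathbb E\big[1_{\mathcal E}\,e^{|\mathcal P\cap\mathcal P'|/m}\big]\le1+C/m,\tag{3.3}$$
*where $|\mathcal P\cap\mathcal P'|$ is the number of common sites.*

*Proof.* Distances are sup-distances on $\mathbb T$.

*Step 1: routes that ignore the bad sites.* By symmetry assume $b_1=|b|_\infty=n$. Put $\mathbf z_r=(0,\zeta_r,\tilde\zeta_r,0,\dots,0)$, with two independent copies of $\zeta$. Let $\mathcal R$ be a walk that joins the points
$$y_r=u+\lfloor rb/n\rfloor+\mathbf z_{\min(r,n-r)},\qquad0\le r\le n,$$
by shortest paths. For two independent copies put $O=\sum_{y\in\mathcal R,\,y'\in\mathcal R'}e^{-\operatorname{dist}(y,y')}$.

Let $k$ be the distance of $r$ and $r'$ modulo $M$. Then $\operatorname{dist}(y_r,y'_{r'})$ is at least $k$, and also at least $\operatorname{dist}(y_r,y_r')-2k$. It is therefore at least $\frac14(k+\operatorname{dist}(y_r,y'_r))$. Consequently
$$O\le C\sum_{r\le n/2}h_r,\qquad h_r=e^{-\operatorname{dist}(\mathbf z_r,\mathbf z_r')/4}.$$
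Condition on $\mathbf z'$ and on $\mathbf z_0,\dots,\mathbf z_r$. The expectation of $h_{r+k}$ is then at most $Ck^{-3/2}$, since at most four values of $\mathbf z_{r+k}$ have the same image in $\mathbb T$. This bound is summable in $k$. Iterating it gives $\mathbb E\,O^j\le j!\,C^j$, so
$$\mathbb E\,e^{2O/m}\le1+C/m.\tag{3.4}$$

*Step 2: detours.* Extend the bad set periodically to $\mathbb Z^d$. Let $\mathcal E$ be the event that every bad $*$-cluster in $\mathbb T$ has fewer than $M/2$ sites, and that no lifted cluster contains $u$ or $u+b$ or separates one of them from infinity. Counting connected sets and using Lemma 3.4(a), we get
$$\mathbb P(\mathcal E^c)\le M^d(Cq)^{M/2}+2\sum_{j\ge1}(2j+1)^d(Cq)^j\le Cq .$$

On $\mathcal E$, follow $\mathcal R$. When it is about to enter a bad cluster, move along the exterior boundary of that cluster to the site that follows the last visit of $\mathcal R$ to it. Both ends of this detour lie on the exterior boundary, and all its sites are good.

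Project the resulting walk to $\mathbb T$. In the first case, erase its loops. In the second case, decompose it into simple cycles and keep one of odd winding number. This defines $\mathcal P$.

*Step 3: overlaps.* Group the bad sites of $\mathbb T$ into clusters, now joining sites at distance at most $2$. Call a set *relevant* if it is connected in this sense and lies within distance $1$ of both $\mathcal R$ and $\mathcal R'$. A common site of $\mathcal P$ and $\mathcal P'$ belongs to $\mathcal R\cap\mathcal R'$ or is $*$-adjacent to a relevant cluster. Hence
$$|\mathcal P\cap\mathcal P'|\le O+3^d\sum_{\text{relevant clusters }\mathcal K}|\mathcal K| .$$
Distinct clusters are disjoint. So, for fixed $\mathcal R$ and $\mathcal R'$, Lemma 3.4(a) gives
$$\mathbb E\prod_{\text{relevant clusters }\mathcal K}e^{3^d|\mathcal K|/m}\le\prod_{\text{relevant sets }\mathcal K}\Big(1+q^{|\mathcal K|}\big(e^{3^d|\mathcal K|/m}-1\big)\Big)\le\exp\Big(\frac1m\sum_{\text{relevant sets }\mathcal K}(Cq)^{|\mathcal K|}\Big).$$
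A relevant set near $y\in\mathcal R$ and $y'\in\mathcal R'$ has at least $\operatorname{dist}(y,y')/2$ sites. At most $C^j$ such sets have size $j$. For small $q$ the last sum is therefore at most $O$. Now (3.4) gives (3.3). ∎

### 3.4. Final step: Shifting the free legs

Let $\mathcal P=(u_0,\dots,u_n)$ be as in Lemma 3.5. Its edges are distinct, and each carries $m$ free legs. Given $\mathcal G$ and $\mathcal P$, we construct two configurations at time $0$.

Choose one free leg uniformly on each edge of $\mathcal P$. Choose independent uniform points $x_j\in Q_{u_j}$, with $x_n=x_0$ if $\mathcal P$ is a cycle. In the *minus* configuration, the chosen leg of the edge $\{u_{j-1},u_j\}$ is placed at $x_{j-1}$. In the *plus* configuration it is placed at $x_j$. All other free legs are sampled from their conditional law, identically in both.

With respect to $\mathbb P(\cdot\mid\mathcal G)$, the plus configuration has the density $\prod_{e\in\mathcal P}2k_e/m$. Here $k_e$ counts the free legs of $e$ in its terminal cell. The minus configuration has the same density with $m-k_e$ in place of $k_e$. Let $\mathcal L^\pm$ be the averages of these densities over $\mathcal P$, multiplied by $1_{\mathcal E}$.

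Given $\mathcal G$, the $k_e$ are independent binomial variables with parameters $(m,1/2)$. In a product of two densities, an edge used by both paths therefore contributes $1\pm1/m$ in expectation, and every other edge contributes $1$. Thus $\mathbb E\mathcal L^\pm=\mathbb P(\mathcal E)$, and (3.3) gives $\mathbb E(\mathcal L^\pm)^2\le1+C/m$. We fix $q$ and $m$, and then the bound on $\lambda$, so that
$$\|\mathcal L^\pm-1\|_2\le\tfrac12.\tag{3.5}$$

**The antiperiodic partition function.** Take $b=Me_1$. The two configurations have the same unlabeled $X_0$, and their values of $D$ differ by an odd multiple of $L$.

Choose a unimodular $(X_0,\mathcal G)$-measurable variable $\vartheta$ such that $\vartheta\,\mathbb E[e^{i\pi D/L}\mid X_0,\mathcal G]\ge0$. Put $\Sigma=\operatorname{Re}(\vartheta e^{i\pi D/L})$. Since $W$ is $\mathcal G$-measurable, (1.4) gives $Z_L^{\rm a}/Z_L\le\mathbb E\Sigma$.

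The values of $\Sigma$ in the two configurations are opposite, so $\mathbb E[(\mathcal L^++\mathcal L^-)\Sigma]=0$. By (3.5),
$$2\,\mathbb E\Sigma=\mathbb E[(1-\mathcal L^+)\Sigma]+\mathbb E[(1-\mathcal L^-)\Sigma]\le1 .$$
This proves $Z_L^{\rm a}\le Z_L/2$.

**The density matrix.** Take distinct cells $u$ and $u'=u+b$. The two configurations are $Y+\delta_{x_0}$ and $Y+\delta_{x_n}$, with the same $Y$. Let $\mathbb S$ be the law of $(Y,W,x_0,x_n)$, restricted to $\mathcal E$. Its mass is at least $1/2$. Under $\mathbb S$, the points $x_0$ and $x_n$ are uniform in $Q_u$ and $Q_{u'}$, independent of each other and of $(Y,W)$.

Abbreviate $\Theta_x=\Theta(Y+\delta_x,W)$. For measurable $\varphi\ge0$, the Cauchy–Schwarz inequality and (3.5) give
$$\mathbb S[\varphi(x_0,Y,W)]\le\mathbb E\Big[\mathcal L^-\Big(\sum_{x\in X_0\cap Q_u}\varphi(x,X_0-\delta_x,W)^2\Big)^{1/2}\Big]\le\frac32\Big(\int_{Q_u}dx\int\varphi^2\,\Theta_x\,dY\,dW\Big)^{1/2}.$$
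By duality, $(Y,W)$ has a density $\mathsf h$ under $\mathbb S$, and $\mathbb S[\mathsf h/\Theta_{x_0}]\le\frac94\ell^d$. The same bound holds for $x_n$. Using Cauchy–Schwarz again, together with (1.3),
$$\frac14\le\mathbb S\Big[\frac{\sqrt{\Theta_{x_0}\Theta_{x_n}}}{\mathsf h}\Big]\;\mathbb S\Big[\frac{\mathsf h}{\sqrt{\Theta_{x_0}\Theta_{x_n}}}\Big]\le\frac94\,\ell^{-d}\int_{Q_u}\int_{Q_{u'}}\gamma_L(x-y)\,dy\,dx .$$
So the double integral is at least $\ell^d/9$ for every pair of distinct cells.

Summing over $u'$ and using $\gamma_L\ge0$ gives $\int_\Lambda\gamma_L\ge(M^d-1)/9$. For $R_0\le R\le L/4$ with $R_0$ large, choose a pair of cells whose differences all lie in $\{R\le|x|\le2R\}$. This shows that the integral of $\gamma_L$ over the shell is at least $1/9$. Proposition 1.4 is proved. ∎
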